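\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\Kb}{\mathsf{K}^{\mathsf b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
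\newtheorem*{problem}{Problem}

\begin{document}

\title[Cartan determinants and two-term tilting]{Cartan determinants of artinian rings\\ and two-term tilting complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two left artinian rings related by a two-term tilting complex have the same Cartan determinant. No finiteness over the centre is assumed, so the usual argument with the Euler form gives only equality up to sign. The sign is determined by a theorem on kernels of surjective derivations. Applications include the invariance of the Cartan determinant conjecture for artinian rings under tilting and a product formula along certain recollements. The conjecture itself is not settled here.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The Cartan matrix $C_A$ of a left artinian ring $A$ records the composition factors of the indecomposable projective modules. If $A$ has finite global dimension, then $\det C_A=\pm1$, an observation going back to Eilenberg \cite{Eil}. The Cartan determinant conjecture predicts that the sign is always positive. Zacharia \cite{Zac} proved this for Artin algebras of global dimension two, and Wilson \cite{Wil} for positively graded algebras. The representation-finite case was recently obtained by Enomoto \cite{Eno} over algebraically closed fields and by Chen and Guo \cite{CG} for Artin algebras. For general artinian rings, positive results include left serial rings \cite{BFVZ}, rings with radical cube zero \cite{FZH} and quasi-hereditary rings \cite{BF}.

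For algebras, one may attack the conjecture by changing the algebra within its derived equivalence class and by cutting it along recollements, see \cite{QH}. This rests on the derived invariance of the Cartan determinant, see \cite{BS}, which has a simple explanation. A derived equivalence changes the basis of projectives by a matrix $G$. The Euler form forces the basis of simples to change by the transpose of $G$, up to positive diagonal factors. Hence the determinant is multiplied by a positive number.

Over an artinian ring there is no Euler form, since a bimodule over division rings may have unrelated left and right dimensions \cite{Sch}. The two changes of basis are then governed by different dimensions of the same bimodules, and one obtains only $\det C_B=\pm\det C_A$ for derived equivalent rings $A$ and $B$. In finite global dimension this says nothing. We are led to the following question, a negative answer to which in finite global dimension would disprove the conjecture.

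\begin{problem}
Do derived equivalent left artinian rings have the same Cartan determinant?
\end{problem}

Our main result answers it for two-term complexes, and in particular for tilting modules of projective dimension at most one.

\begin{maintheorem}
Let $A$ be a left artinian ring and let $T$ be a two-term tilting complex over $A$ whose endomorphism ring $B$ is left artinian. Then $\det C_B=\det C_A$.
\end{maintheorem}

We stress the limits of this statement. It does not prove the Cartan determinant conjecture, and it leaves the Problem open for longer tilting complexes. For Artin algebras it is known, by the argument recalled above; its content lies in the rings that are not finite over their centre.

The proof does not connect $T$ to $A$ by mutations. Instead, we view the ring of chain endomorphisms of $T$ as the kernel of a derivation, which is surjective because $T$ has no self-extensions. In Theorem~\ref{thm:derivation} we compare induction and restriction along the inclusion of such a kernel. We do so by removing one simple bimodule at a time. This idea comes from the reduction algorithm for matrix problems of Drozd \cite{Dro}, which Crawley-Boevey \cite{CB} adapted to artinian rings. The last step is a computation over a hereditary ring, where a lemma of Happel and Ringel \cite{HR} applies.

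The paper is organised as follows. Section~\ref{sec:prelim} fixes notation and recalls what we need about hereditary rings. Section~\ref{sec:derivations} treats kernels of surjective derivations. In Section~\ref{sec:two-term} we prove a version of the Main Theorem for two-term presilting complexes (Theorem~\ref{thm:silting}) and deduce the tilting case. Section~\ref{sec:applications} contains the applications to the conjecture (Corollary~\ref{cor:conjecture}) and to recollements (Corollary~\ref{cor:recollement}).

\section{Grothendieck groups and hereditary rings}
\label{sec:prelim}

Modules are left modules. Homomorphisms are written on the right and composed from left to right. Thus $\End_A(A)=A$, and $\Hom(X,Y)$ is an $\End(X)$-$\End(Y)$-bimodule. The length of a $B$-module $M$ is denoted by $\ell_B(M)$.

Let $\Lambda$ be a left artinian ring with $n(\Lambda)$ simple modules up to isomorphism. We write $K_0(\Lambda)$ for the Grothendieck group of finitely generated projective modules and $G_0(\Lambda)$ for that of modules of finite length. They have as bases the indecomposable projective and the simple modules respectively. We always order these two bases compatibly, so that each projective corresponds to its top. The \textbf{Cartan matrix} $C_\Lambda$ is the matrix of the canonical map $K_0(\Lambda)\to G_0(\Lambda)$.

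\begin{definition}
A homomorphism $B\to\Lambda$ of left artinian rings is \textbf{finite} if $\ell_B(\Lambda)<\infty$. In that case, extension and restriction of scalars define maps
\[
\ind\colon K_0(B)\longrightarrow K_0(\Lambda)
\qquad\text{and}\qquad
\res\colon G_0(\Lambda)\longrightarrow G_0(B).
\]
If moreover $n(B)=n(\Lambda)$, we put
\[
\Delta(B,\Lambda):=\det(\ind)\cdot\det(\res).
\]
\end{definition}

Reordering the simple modules of either ring changes both determinants by the same sign. Hence $\Delta(B,\Lambda)$ is well defined.

\begin{remark}
\label{rem:basic}
We use two elementary properties.
\begin{itemize}
\item[(i)] The maps $\ind$ and $\res$ are compatible with composition of finite homomorphisms. So $\Delta(B,\Lambda)=\Delta(B,\Lambda')\Delta(\Lambda',\Lambda)$ for finite homomorphisms $B\to\Lambda'\to\Lambda$ between rings with the same number of simple modules.
\item[(ii)] Factoring out a nilpotent ideal changes neither the two Grothendieck groups nor their bases. Therefore, if a nilpotent ideal $N$ of $B$ is mapped into a nilpotent ideal $N'$ of $\Lambda$, then $B\to\Lambda$ and $B/N\to\Lambda/N'$ give the same matrices $\ind$ and $\res$.
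\end{itemize}
\end{remark}

The next lemma is due to Happel and Ringel \cite[Section~4]{HR} for finite dimensional algebras. We recall their argument to make clear that no base field is needed.

\begin{lemma}
\label{lem:HR}
Let $H$ be a left artinian, left hereditary ring. Let $X_1,\dots,X_r$ be pairwise non-isomorphic indecomposable modules of finite length with $\Ext^1_H(X_i,X_j)=0$ for all $i,j$. Then every $\End_H(X_i)$ is a division ring and, after reordering, $\Hom_H(X_i,X_j)=0$ for $i>j$.
\end{lemma}

\begin{proof}
Let $f\colon X_i\to X_j$ be non-zero with image $I$. Since $H$ is hereditary, the map $\Ext^1_H(X_j/I,X_i)\to\Ext^1_H(X_j/I,I)$ is surjective. Lifting the class of $0\to I\to X_j\to X_j/I\to0$ yields an exact sequence
\[
0\longrightarrow X_i\longrightarrow I\oplus Y\longrightarrow X_j\longrightarrow 0 .
\]
This sequence splits, so by the Krull--Schmidt theorem $I$ has a summand isomorphic to $X_i$ or to $X_j$. Comparing lengths shows that $f$ is injective or surjective. In particular, $\End_H(X_i)$ is a division ring.

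Suppose that there is a cycle of non-zero non-isomorphisms between the $X_i$. For reasons of length they are neither all injective nor all surjective. Hence a proper surjection is followed somewhere by a proper injection. Their composite is non-zero and neither injective nor surjective, a contradiction. So there are no such cycles, and the required order exists.
\end{proof}

\section{Kernels of surjective derivations}
\label{sec:derivations}

A \textbf{derivation} of a ring $\Lambda$ into a bimodule $E$ is an additive map $\partial\colon\Lambda\to E$ with $\partial(xy)=\partial(x)y+x\partial(y)$. Its kernel $B$ is a subring, and $\partial$ is a homomorphism of $B$-bimodules. Throughout this section we work under the following assumptions.

\begin{setup}
\label{setup}
We are given a ring $\Lambda$, a $\Lambda$-bimodule $E$ and a surjective derivation $\partial\colon\Lambda\to E$ with kernel $B$, such that $\ell_B(\Lambda)<\infty$.
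\end{setup}

Note that every ring between $B$ and $\Lambda$ is then left artinian, and that
\begin{equation}
\label{eq:length}
\ell_B(E)=\ell_B(\Lambda)-\ell_B(B).
\end{equation}
Our goal is the following result.

\begin{theorem}
\label{thm:derivation}
Under Setup~\ref{setup} the following hold:
\begin{itemize}
\item[(i)] The map $\ind\colon K_0(B)\to K_0(\Lambda)$ is injective. In particular, $n(B)\leqslant n(\Lambda)$.
\item[(ii)] If $n(B)=n(\Lambda)$, then $\Delta(B,\Lambda)=1$.
\end{itemize}
\end{theorem}

Part (i) is a version of the linear independence of $g$-vectors, compare \cite{DK}. We include it because it drives the induction for part (ii). We begin with two special cases.

\begin{lemma}
\label{lem:loop}
Under Setup~\ref{setup}, if $\Lambda$ is simple artinian, then $E=0$.
\end{lemma}

\begin{proof}
Write $\Lambda=M_r(D)$ for a division ring $D$, with matrix units $e_{st}$. The left $\Lambda$-module $E$ is the direct sum of the $r$ mutually isomorphic modules $Ee_{ss}$. If $E\neq0$, it therefore contains a copy of ${}_\Lambda\Lambda$. This gives $\ell_B(E)\geqslant\ell_B(\Lambda)$, which contradicts \eqref{eq:length}.
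\end{proof}

\begin{lemma}
\label{lem:edge}
Under Setup~\ref{setup}, assume that $\Lambda=\Lambda_1\times\Lambda_2$ is a product of two simple artinian rings, with identity elements $\varepsilon_1$ and $\varepsilon_2$, and that $E=\varepsilon_1E\varepsilon_2$. Then the conclusions of Theorem~\ref{thm:derivation} hold.
\end{lemma}

\begin{proof}
Put $d=\partial(\varepsilon_1)=-\partial(\varepsilon_2)$. For $a\in\Lambda_1$ and $b\in\Lambda_2$ we have
\[
\partial(a)=\partial(a\varepsilon_1)=ad
\qquad\text{and}\qquad
\partial(b)=\partial(\varepsilon_2b)=-db .
\]
Hence $B=\{(a,b)\mid ad=db\}$ and $E=\Lambda_1d+d\Lambda_2$.

We first show that $\det C_B=1$. Consider the ring
\[
H=\begin{pmatrix}\Lambda_1&E\\0&\Lambda_2\end{pmatrix}.
\]
It is left artinian, since $E$ has finite length over $\Lambda_1$. It is left hereditary, since its radical $E$ is a direct sum of summands of $H\varepsilon_1=\Lambda_1$. Right multiplication by $d$ defines a complex $X=(H\varepsilon_1\to H\varepsilon_2)$ of projective modules in degrees $-1$ and $0$. As $\varepsilon_2H\varepsilon_1=0$, there are no non-zero homotopies, and we obtain
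\[
\End_{\Der(H)}(X)=B,
\qquad
\Hom_{\Der(H)}(X,X[1])=E/(\Lambda_1d+d\Lambda_2)=0 .
\]
The ring $H$ is hereditary, so $X\cong M\oplus Q[1]$, where $M=\Coker d$ and $Q=\Ker d$. Here $\Ext^1_H(M,M)=0$, the module $Q$ is a direct sum of copies of the simple $\Lambda_1$-module, and $\Hom_{\Der(H)}(Q[1],M)=0$. By Lemma~\ref{lem:HR}, the indecomposable summands of $X$ have division rings as endomorphism rings, and they can be ordered so that non-zero maps go in one direction only. Thus $C_B$ is unitriangular.

Since $\Lambda$ is semisimple, we may identify $K_0(\Lambda)$ with $G_0(\Lambda)$. Let $m$ be the endomorphism of this group induced by $E\otimes_\Lambda-$. We have $E\otimes_\Lambda E=0$, so $m^2=0$ and $\det(1-m)=1$. For each idempotent $e\in B$ there is an exact sequence of $B$-modules
\[
0\longrightarrow Be\longrightarrow\Lambda e\overset{\partial}{\longrightarrow}Ee\longrightarrow0,
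\]
where $\Lambda e=\Lambda\otimes_BBe$ and $Ee=E\otimes_\Lambda\Lambda e$. It follows that
\[
C_B=\res\circ(1-m)\circ\ind .
\]
As $C_B$ is invertible, $\ind$ is injective. If $n(B)=n(\Lambda)$, then taking determinants gives $\Delta(B,\Lambda)=1$.
\end{proof}

\begin{proposition}
\label{prop:simple}
Under Setup~\ref{setup}, if $E$ is a simple bimodule, then the conclusions of Theorem~\ref{thm:derivation} hold.
\end{proposition}

\begin{proof}
Let $J=\rad\Lambda$. Since $J$ is nilpotent, $JE$ and $EJ$ are proper sub-bimodules of $E$, so they vanish. The Leibniz rule now shows that the restriction of $\partial$ to $J$ is a homomorphism of $\Lambda$-bimodules. Therefore $\partial(J)=E$ or $\partial(J)=0$.

If $\partial(J)=E$, then $\Lambda=B+J$ and hence $B/(B\cap J)\cong\Lambda/J$. By Remark~\ref{rem:basic}(ii), both $\ind$ and $\res$ are identity matrices.

If $\partial(J)=0$, then $J$ is a nilpotent ideal of $B$, and $\partial$ induces a surjective derivation of $\Lambda/J$ with kernel $B/J$. By Remark~\ref{rem:basic}(ii), we may assume that $\Lambda$ is semisimple. Let $\varepsilon_1,\dots,\varepsilon_t$ be its primitive central idempotents. Since $E$ is simple, $E=\varepsilon_iE\varepsilon_j$ for some $i$ and $j$.

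Write $\Lambda=\Lambda'\times\Lambda''$, where $\Lambda'$ is the product of the blocks with index in $\{i,j\}$. The factor $\Lambda''$ annihilates $E$ on both sides, so $\partial(\Lambda'')=\partial(\Lambda''\Lambda'')=0$. Consequently $B=(B\cap\Lambda')\times\Lambda''$, and $\Lambda''$ contributes an identity block to both $\ind$ and $\res$. We may thus assume that $\Lambda=\Lambda'$. The case $i=j$ is excluded by Lemma~\ref{lem:loop}, and the case $i\neq j$ is Lemma~\ref{lem:edge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derivation}]
We use induction on $\ell_B(E)$. If $E=0$, then $B=\Lambda$. Otherwise, choose a maximal $\Lambda$-sub-bimodule $E'$ of $E$, which exists since $\ell_B(E)$ is finite. Put $\Lambda'=\partial^{-1}(E')$. We obtain two surjective derivations
\[
\Lambda\longrightarrow E/E'
\qquad\text{and}\qquad
\Lambda'\longrightarrow E'
\]
with kernels $\Lambda'$ and $B$ respectively. Both satisfy Setup~\ref{setup}. Proposition~\ref{prop:simple} applies to the first, and the induction hypothesis applies to the second.

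Hence both maps in $K_0(B)\to K_0(\Lambda')\to K_0(\Lambda)$ are injective, which proves (i). If $n(B)=n(\Lambda)$, then $n(\Lambda')$ is forced to have the same value. Remark~\ref{rem:basic}(i) then gives
\[
\Delta(B,\Lambda)=\Delta(B,\Lambda')\,\Delta(\Lambda',\Lambda)=1 .\qedhere
\]
\end{proof}

\section{Two-term complexes}
\label{sec:two-term}

Let $A$ be a left artinian ring. A \textbf{two-term complex} is a complex
\[
T=(P^{-1}\overset{d}{\longrightarrow}P^0)
\]
of finitely generated projective $A$-modules in degrees $-1$ and $0$. It is \textbf{presilting} if $\Hom(T,T[1])=0$, where morphisms are taken in $\Der(A)$. It is \textbf{tilting} if, in addition, $\Hom(T,T[-1])=0$ and $T$ generates $\Kb(\proj A)$ as a thick subcategory.

Put $B=\End(T)$. We consider the following finiteness condition:
\begin{itemize}
\item[(F)] For every simple $A$-module $S$, the $B$-modules $\Hom(T,S)$ and $\Hom(T,S[1])$ have finite length.
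\end{itemize}
By d\'evissage, (F) implies that $\Hom(T,X)$ has finite length over $B$ for every bounded complex $X$ of finitely generated $A$-modules. In particular, $B$ is left artinian.

The indecomposable projective $B$-modules are the modules $\Hom(T,T')$, where $T'$ is an indecomposable summand of $T$. If $T$ is presilting and satisfies (F), we define
\[
C_T\colon K_0(B)\longrightarrow G_0(B),
\qquad
[\Hom(T,T')]\longmapsto[\Hom(T,T')]-[\Hom(T,T'[-1])].
\]
When $T$ is tilting, this is the Cartan matrix $C_B$.

\begin{theorem}
\label{thm:silting}
Let $T$ be a two-term presilting complex over a left artinian ring $A$. Assume that $T$ satisfies \textnormal{(F)} and that $n(B)=n(A)$. Then $\det C_T=\det C_A$.
\end{theorem}

\begin{proof}
After removing contractible summands, we may assume that the image of $d$ lies in $\rad P^0$. Consider the left artinian ring and the bimodule
\[
\Lambda=\End_A(P^{-1})\times\End_A(P^0),
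\qquad
E=\Hom_A(P^{-1},P^0),
\]
where the first factor of $\Lambda$ acts on the left of $E$ and the second on the right. The map
\[
\partial\colon\Lambda\longrightarrow E,\qquad (a,b)\longmapsto ad-db,
\]
is an inner derivation. Its cokernel is $\Hom(T,T[1])$, so it is surjective. Its kernel $\widetilde B$ is the ring of chain endomorphisms of $T$. The null-homotopic maps lie in $\rad\Lambda$, by our assumption on $d$. So $B$ is the quotient of $\widetilde B$ by a nilpotent ideal.

We check Setup~\ref{setup}. The simple $\Lambda$-modules are the non-zero modules of the form $\Hom_A(P^0,S)$ or $\Hom_A(P^{-1},S)$, with $S$ a simple $A$-module. The complex $\Hom_A(T,S)$ has zero differential, and hence there are isomorphisms of $\widetilde B$-modules
\begin{equation}
\label{eq:simples}
\Hom_A(P^0,S)\cong\Hom(T,S),
\qquad
\Hom_A(P^{-1},S)\cong\Hom(T,S[1]).
\end{equation}
By (F) these have finite length. Thus $\Lambda$ has finite length over $\widetilde B$, and Theorem~\ref{thm:derivation} applies. From now on we identify the Grothendieck groups of $B$ and $\widetilde B$.

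Every element of $E$ has the form $ad-db$, so its image lies in $\rad P^0$. Therefore $P^{-1}$ and $P^0$ have no non-zero summand in common, and $n(\Lambda)\leqslant n(A)$. On the other hand, Theorem~\ref{thm:derivation}(i) gives $n(A)=n(\widetilde B)\leqslant n(\Lambda)$. We conclude that $n(\widetilde B)=n(\Lambda)=n(A)$, and that each indecomposable projective $A$-module is a summand of exactly one of $P^0$ and $P^{-1}$.

This identifies the standard bases for $\Lambda$ with those for $A$. Let $\Sigma$ be the diagonal matrix with entry $1$ for the summands of $P^0$ and entry $-1$ for the summands of $P^{-1}$. We now compute the two changes of basis.

First, let $\gamma\colon K_0(B)\to K_0(A)$ send $[\Hom(T,T')]$ to the class of the complex $T'$. We may write $T'=Te$ for an idempotent $e\in\widetilde B$. Then
\[
\gamma[Be]=[P^0e]-[P^{-1}e],
\qquad
\Lambda e=\Hom_A(P^{-1},P^{-1}e)\oplus\Hom_A(P^0,P^0e).
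\]
Comparing the multiplicities of indecomposable summands gives $\gamma=\Sigma\circ\ind$.

Second, let $\rho\colon G_0(A)\to G_0(B)$ be given by
\[
\rho[X]=\sum_i(-1)^i[\Hom(T,X[i])].
\]
This formula is additive on triangles, so it is valid for all bounded complexes $X$ of finitely generated modules. By \eqref{eq:simples} we have $\rho=\res\circ\Sigma$.

Applying $\rho$ to the summands of $T$, and using $\Hom(T,T[1])=0$, we obtain
\[
C_T=\rho\circ C_A\circ\gamma=\res\circ\Sigma\circ C_A\circ\Sigma\circ\ind .
\]
Hence $\det C_T=\Delta(\widetilde B,\Lambda)\det C_A$, and $\Delta(\widetilde B,\Lambda)=1$ by Theorem~\ref{thm:derivation}(ii).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Rickard's theorem \cite{Ric}, there is a triangle equivalence $\Kb(\proj A)\simeq\Kb(\proj B)$. Comparing Grothendieck groups gives $n(B)=n(A)$. In view of Theorem~\ref{thm: silting}, it remains to verify (F).

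The module $\Hom(T,T[i])$ is $B$ for $i=0$ and vanishes otherwise. Since $B$ is left artinian and $T$ generates $\Kb(\proj A)$, the $B$-module $\Hom(T,X)$ has finite length for all $X\in\Kb(\proj A)$. Let $S$ be a simple $A$-module. Take for $X$ the part in degrees $-2,-1,0$ of a resolution of $S$ by finitely generated projective modules. There is a triangle $N[2]\to X\to S\to N[3]$, where $N$ is a module. As $\Hom(T,N[j])=0$ for $j\geqslant2$, we get $\Hom(T,S[i])\cong\Hom(T,X[i])$ for $i=0,1$. This proves (F).
\end{proof}

\begin{remark}
For a longer complex, the ring of chain endomorphisms is still the kernel of a derivation. However, if the complex has no self-extensions in degree one, the image of this derivation is the group of cycles of degree one in the endomorphism complex. This group need not be a bimodule over the ring of all graded endomorphisms of degree zero. So Theorem~\ref{thm:derivation} does not apply, and we do not know the answer to the Problem in that case.
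\end{remark}

\section{Applications}
\label{sec:applications}

\subsection{The Cartan determinant conjecture}

We call two left artinian rings \textbf{two-term equivalent} if they are connected by a finite sequence of left artinian rings in which, for each pair of neighbours, one ring is the endomorphism ring of a two-term tilting complex over the other.

\begin{corollary}
\label{cor:conjecture}
Two-term equivalent left artinian rings have the same Cartan determinant. In particular, $\det C_A=1$ whenever $A$ is two-term equivalent to a ring of one of the following kinds:
\begin{itemize}
\item[(i)] a left serial ring of finite global dimension;
\item[(ii)] a left artinian ring of finite global dimension with radical cube zero;
\item[(iii)] a quasi-hereditary artinian ring.
\end{itemize}
\end{corollary}

\begin{proof}
The first assertion follows by applying the Main Theorem repeatedly. The rings in (i), (ii) and (iii) have Cartan determinant one by \cite{BFVZ}, \cite{FZH} and \cite{BF} respectively.
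\end{proof}

A two-sided artinian ring $A$ has a left and a right Cartan matrix, namely $C_A$ and $C_{A^{\mathrm{op}}}$. Their determinants can be different. For example, let $\sigma$ be an endomorphism of a field $K$ with $[K:\sigma(K)]=2$. The local ring $K[x;\sigma]/(x^2)$ has length two on one side and three on the other. Each of the two determinants is nevertheless invariant.

\begin{corollary}
Let $T$ be a two-term tilting complex over $A$, and assume that $A$ and $B=\End(T)$ are two-sided artinian. Then $\det C_B=\det C_A$ and $\det C_{B^{\mathrm{op}}}=\det C_{A^{\mathrm{op}}}$.
\end{corollary}

\begin{proof}
The functor $\Hom_A(-,A)$ is a duality between $\Kb(\proj A)$ and $\Kb(\proj A^{\mathrm{op}})$. Hence $\Hom_A(T,A)[1]$ is a two-term tilting complex over $A^{\mathrm{op}}$ with endomorphism ring $B^{\mathrm{op}}$. Apply the Main Theorem to this complex and to $T$.
\end{proof}

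\subsection{Recollements}

Let $T=U\oplus U'$ be a two-term tilting complex over $A$, let $B=\End(T)$, and let $e\in B$ be the projection onto $U$, so that $eBe=\End(U)$. Assume that the left $B$-module $BeB$ has a finite resolution by modules in $\add Be$. Then $BeB$ is a stratifying ideal, and $\Der(A)\simeq\Der(B)$ is a recollement of $\Der(B/BeB)$ and $\Der(\End(U))$, see \cite{CPS}. This recollement need not be induced by an idempotent of $A$.

\begin{corollary}
\label{cor:recollement}
In this situation, if $A$ and $B$ are left artinian, then
\[
\det C_A=\det C_{\End(U)}\cdot\det C_{B/BeB}.
\]
\end{corollary}

\begin{proof}
By the Main Theorem we may replace $A$ by $B$. Put $\overline B=B/BeB$. Let $Be_1,\dots,Be_r$ represent the indecomposable projective modules in $\add Be$, and let $Bf_1,\dots,Bf_s$ represent the remaining ones.

Each $BeBf_j$ is a summand of $BeB$, so its minimal projective resolution is finite and has terms in $\add Be$. Thus $\overline Bf_j$ has a class in $K_0(B)$, which differs from $[Bf_j]$ by a combination of the $[Be_i]$. Replacing each $[Bf_j]$ by $[\overline Bf_j]$ is therefore a change of basis of determinant one.

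The Cartan map sends the classes $[\overline Bf_j]$ into the subgroup $G_0(\overline B)$ of $G_0(B)$, with matrix $C_{\overline B}$. Multiplication by $e$ identifies $G_0(B)/G_0(\overline B)$ with $G_0(eBe)$, and the classes $[Be_i]$ are sent to this quotient with matrix $C_{eBe}$. Hence the Cartan map is block triangular in the new basis, and the formula follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} R.~Bocian and A.~Skowro\'nski, \emph{Weakly symmetric algebras of Euclidean type}, J. Reine Angew. Math. \textbf{580} (2005), 157--199.

\bibitem{BF} W.~D. Burgess and K.~R. Fuller, \emph{On quasihereditary rings}, Proc. Amer. Math. Soc. \textbf{106} (1989), 321--328.

\bibitem{BFVZ} W.~D. Burgess, K.~R. Fuller, E.~R. Voss and B.~Zimmermann-Huisgen, \emph{The Cartan matrix as an indicator of finite global dimension for artinian rings}, Proc. Amer. Math. Soc. \textbf{95} (1985), 157--165.

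\bibitem{CG} L.~Chen and Q.~Guo, \emph{The Cartan determinant conjecture for representation-finite Artin algebras}, arXiv:2610.14638.

\bibitem{CPS} E.~Cline, B.~Parshall and L.~Scott, \emph{Stratifying endomorphism algebras}, Mem. Amer. Math. Soc. \textbf{124} (1996), no.~591.

\bibitem{CB} W.~Crawley-Boevey, \emph{Matrix reductions for artinian rings, and an application to rings of finite representation type}, J. Algebra \textbf{157} (1993), 1--25.

\bibitem{DK} R.~Dehy and B.~Keller, \emph{On the combinatorics of rigid objects in $2$-Calabi--Yau categories}, Int. Math. Res. Not. (2008), Art. ID rnn029.

\bibitem{Dro} Yu.~A. Drozd, \emph{Tame and wild matrix problems}, Representation Theory II, Lecture Notes in Math. \textbf{832}, Springer, 1980, 242--258.

\bibitem{Eil} S.~Eilenberg, \emph{Algebras of cohomologically finite dimension}, Comment. Math. Helv. \textbf{28} (1954), 310--319.

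\bibitem{Eno} H.~Enomoto, \emph{The Cartan determinant conjecture for representation-finite algebras}, arXiv:2608.23132.

\bibitem{FZH} K.~R. Fuller and B.~Zimmermann-Huisgen, \emph{On the generalized Nakayama conjecture and the Cartan determinant problem}, Trans. Amer. Math. Soc. \textbf{294} (1986), 679--691.

\bibitem{HR} D.~Happel and C.~M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. \textbf{274} (1982), 399--443.

\bibitem{QH} Y.~Qin and Y.~Han, \emph{Reducing homological conjectures by $n$-recollements}, Algebr. Represent. Theory \textbf{19} (2016), 377--395.

\bibitem{Ric} J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. (2) \textbf{39} (1989), 436--456.

\bibitem{Sch} A.~H. Schofield, \emph{Representations of rings over skew fields}, London Math. Soc. Lecture Note Ser. \textbf{92}, Cambridge University Press, 1985.

\bibitem{Wil} G.~V. Wilson, \emph{The Cartan map on categories of graded modules}, J. Algebra \textbf{85} (1983), 390--398.

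\bibitem{Zac} D.~Zacharia, \emph{On the Cartan matrix of an Artin algebra of global dimension two}, J. Algebra \textbf{82} (1983), 353--357.

\end{thebibliography}

\end{document}
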